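\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\origin}{\mathbf o}
\newcommand{\Vor}{\mathrm{Vor}}
\newcommand{\dfn}[1]{\textbf{\textit{#1}}}

\title{\textsc{A short proof of the convergence criterion for ideal Poisson--Voronoi tessellations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of D'Achille and Khezeli that characterizes the proper measured metric spaces on which low-intensity Poisson nuclei converge, after a shift, in the extended horoboundary. Both of their conditions come from a single monotonicity inequality, which is Feller's sandwich for regularly varying functions with a test function inserted. We also show that the limiting diagram is always nondegenerate. Hence the additional hypothesis under which they obtain convergence of the Voronoi diagrams can be dropped.
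\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

\paragraph{Ideal Poisson--Voronoi Tessellations.}
In a space of exponential growth, the Voronoi diagram of a Poisson point process can keep a nontrivial shape as the intensity tends to zero, although all of its nuclei go to infinity. The limit is called an \dfn{ideal Poisson--Voronoi tessellation (IPVT)}. The phenomenon was noticed in \cite{Bhu,BCP}, and the limit was constructed for real hyperbolic spaces in \cite{DCELU}. In \cite{FMW}, ideal tessellations of higher rank symmetric spaces were built from limits of rescaled volume measures and applied to the fixed price problem. This construction has since been extended to polyhedral Finsler metrics \cite{DRW}.

\paragraph{The Convergence Criterion.}
D'Achille and Khezeli \cite[Theorem 1.2]{DK} determined exactly when the nuclei converge. Let $(E,d)$ be a proper metric space with an origin $\origin$ and a Radon measure $\mu$ of infinite total mass. Write $B_r$ for the closed ball of radius $r$ about $\origin$, and put $|x|\coloneqq d(\origin,x)$ and $F(r)\coloneqq\mu(B_r)$. Let $\bar E=E\sqcup\partial E$ be the horocompactification, and let $X^{(\lambda)}$ be a Poisson point process with intensity measure $\lambda\mu$. A \dfn{shift} is a deterministic function $t\colon(0,\infty)\to\R$. It turns $X^{(\lambda)}$ into the point process
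\[
\Pi_\lambda\coloneqq\big\{(x,\,|x|-t(\lambda)) : x\in X^{(\lambda)}\big\}\quad\text{on }\bar E\times\R .
\]
The topologies below are those of \cite{DK} and are recalled in Section~\ref{sec:setting}.

\begin{theorem}[\textsc{Full Convergence of Nuclei and Diagrams}]\label{thm:main}
There is a shift for which $\Pi_\lambda$ converges in law, as $\lambda\downarrow0$, to a point process $\Phi$ on $\partial E\times\R$ that is nonempty with positive probability, if and only if both of the following hold as $r\to\infty$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i} for some $b>0$ and all $s\in\R$, one has $F(r+s)/F(r)\to e^{bs}$;
\item\label{ii} the measure $F(r)^{-1}\mu|_{B_r}$ converges weakly on $\bar E$ to a probability measure $\nu_0$ with $\nu_0(\partial E)=1$.
\end{enumerate}
In that case, define $\beta$ by $\beta((-\infty,s])\coloneqq e^{bs}$. For every such shift:
\begin{enumerate}[label=\textup{(\alph*)}]
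\item\label{a} $\Phi$ is a Poisson point process with intensity measure $c\,\nu_0\otimes\beta$ for some $c>0$. Thus $\Phi=(\Theta_i,\Delta_i)_{i\ge1}$, where $\Delta_1<\Delta_2<\cdots$ is a Poisson point process with intensity measure $c\beta$, and the $\Theta_i$ are i.i.d.\ with law $\nu_0$ and independent of $(\Delta_i)_{i\geq 1}$.
\item\label{b} $\Phi$ is almost surely nondegenerate.
\item\label{c} $\Vor(X^{(\lambda)})$ converges in law to $\Vor(\Phi)$, jointly with the nuclei, in both the ordered and the unordered sense.
\end{enumerate}
\end{theorem}

Condition \ref{i} says that $F$ is \dfn{log-regularly-varying} with positive index. The equivalence and \ref{a} are due to \cite{DK}, where \ref{c} is proved with \ref{b} as an extra hypothesis. To our knowledge, it is new that \ref{b} always holds.

\paragraph{The Simplification.}
The longest part of the proof in \cite[Section 3.2]{DK} is the necessity of \ref{i} and \ref{ii}. It consists of five claims, which show in turn that the limiting intensity charges every half-line of delays, that the jumps of the shift are bounded, that these jumps tend to zero, that \ref{i} holds, and that \ref{ii} holds.

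Our proof requires no regularity of the shift and uses only the intensities $\lambda=1/n$. Every large radius lies between $t(1/n)$ and $t(1/(n+1))$ for some $n$, and the resulting inequality \eqref{eq:sandwich} yields \ref{i}, \ref{ii} and the form of the limit together. Sufficiency takes a few lines and involves no annuli or continuity sets in $\bar E$. No theorem on regular variation and no earlier result on IPVTs is invoked.

Nondegeneracy is checked geometrically in \cite[Section 5.1]{DK}, for non-branching CAT(0) spaces. We use only that each delay has an atomless law given everything else.

\paragraph{Origins of the Ideas.}
For a single monotone function, the sandwich argument and the functional equation that follows it are classical; we take them from Feller \cite[Section VIII.8]{Feller}. The equivalence in Theorem~\ref{thm:main} is an analogue of the polar decomposition of regularly varying measures \cite{Res07,SZM,BMM}, with $\nu_0$ as the spectral measure. The two lemmas of Section~\ref{subsec:criteria} are standard. Lemma~\ref{lem:cont} is a variant of \cite[Proposition 3.13]{Res87} and \cite[Theorem 2.3]{DCELU}. The proof of \ref{b} rests on the classical observation that a function on a separable metric space has only countably many local minimum values; see \cite{BRW} for related results on convergence of level sets. We prove all of these facts in the form needed.

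\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:setting} contains the definitions and the two standard lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:final} records a consequence and a question. The separate theorems of \cite{DK} on graphs are not treated here.

\section{Nuclei and Diagrams in Measured Metric Spaces}\label{sec:setting}

\subsection{Horofunctions and Delays}

For $x\in E$, let $d_x\coloneqq d(x,\cdot)-|x|$. The \dfn{horocompactification} $\bar E$ is the closure of $\{d_x:x\in E\}$ under uniform convergence on balls. It is compact and metrizable by the Arzel\`a--Ascoli theorem. We regard $E$ as a subset of $\bar E$ through the continuous injection $x\mapsto d_x$, and put $\partial E\coloneqq\bar E\setminus E$. Each $\theta\in\bar E$ is a $1$-Lipschitz function vanishing at $\origin$, which we also denote by $d_\theta$.

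All point processes of shifted nuclei are considered on
\[
Z\coloneqq\bar E\times[-\infty,\infty),
\]
whose second coordinate is called the \dfn{delay}. The sets $Z_s\coloneqq\bar E\times[-\infty,s]$ are compact, and every compact subset of $Z$ lies in one of them. A point process is a random Radon counting measure on $Z$, with multiplicities allowed. Convergence in law refers to the vague topology, in which these measures form a Polish space. This is the convention of \cite[Section 3.1]{DK}; it prevents delays from disappearing at $-\infty$.

\subsection{Ideal Voronoi Diagrams}

A \dfn{configuration} is an infinite Radon counting measure $\xi$ on $Z$ whose delays are all finite. We list its points as $z_i=(\theta_i,\delta_i)$ with $\delta_1\le\delta_2\le\cdots$, so that $\delta_i\to\infty$. Ties may be broken in any way, for instance by independent marks as in \cite{DK}.

\begin{defn}[\textsc{Cells and Nondegeneracy}]
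For a configuration $\xi$, put
\[
f_i\coloneqq d_{\theta_i}+\delta_i,\qquad u_i\coloneqq f_i-\min_{j\ne i}f_j,\qquad C_i\coloneqq\{u_i\le0\},\qquad C_i^\circ\coloneqq\{u_i<0\}.
\]
The \dfn{Voronoi diagram} of $\xi$ is $\Vor(\xi)\coloneqq(C_i)_{i\ge1}$. We call $\xi$ \dfn{nondegenerate} if $C_i=\overline{C_i^\circ}$ for every $i$.
\end{defn}

The minimum exists because $|f_j-\delta_j|\le R$ on $B_R$, and each $u_i$ is $2$-Lipschitz. For $\xi=\Pi_\lambda$, the $f_i$ are the functions $d(x,\cdot)-t(\lambda)$ with $x\in X^{(\lambda)}$. Hence $\Vor(\Pi_\lambda)$ is the usual Voronoi diagram $\Vor(X^{(\lambda)})$.

Let $\mathcal F$ be the set of nonempty closed subsets of $E$. The \dfn{Fell topology} on $\mathcal F\cup\{\emptyset\}$ is generated by the conditions of missing a given compact set and of meeting a given open set. It is compact and metrizable \cite[Section 12.2]{SW}. Diagrams converge in the \dfn{ordered sense} if the $i$th cell converges for each $i$. They converge in the \dfn{unordered sense} if the counting measures of their nonempty cells converge vaguely on $\mathcal F$. Convergence jointly with the nuclei is defined in the same way, with $(z_i,C_i)$ in place of $C_i$ and $Z\times\mathcal F$ in place of $\mathcal F$.

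\subsection{Two Standard Convergence Criteria}\label{subsec:criteria}

Write $m(h)$ for $\int h\,dm$. We recall two facts from \cite[Chapter 3]{Res87}. Point processes $N_\lambda$ converge in law to a point process $N$ if and only if $\mathbb E e^{-N_\lambda(f)}\to\mathbb Ee^{-N(f)}$ for all $0\le f\in C_c(Z)$. If $N$ is Poisson with intensity measure $m$, then $\mathbb Ee^{-N(f)}=\exp(-m(1-e^{-f}))$.

\begin{lem}[\textsc{Poisson Limits}]\label{lem:poisson}
Poisson point processes on $Z$ with Radon intensity measures $m_\lambda$ converge in law if and only if $m_\lambda$ converges vaguely to a Radon measure $m$. The limit is then Poisson with intensity measure $m$.
\end{lem}

\begin{proof}
If $m_\lambda\to m$, apply the two facts above. Conversely, suppose that the processes converge to $N$. Since $\mathbb Ee^{-N(f)}>0$, the numbers $m_\lambda(1-e^{-f})$ have a finite limit for all $0\le f\in C_c(Z)$. The functions $1-e^{-f}$ span $C_c(Z)$. So $h\mapsto\lim m_\lambda(h)$ is a positive linear functional on $C_c(Z)$, that is, a Radon measure.
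\end{proof}

From now on, $\varphi$ denotes a nonnegative continuous function on $\bar E$. For a Radon measure $m$ on $Z$ and $s\in\R$, put
\[
m(\varphi,s)\coloneqq\int_{Z_s}\varphi(\theta)\,m(d\theta,d\delta),\qquad D(m)\coloneqq\{s\in\R: m(\bar E\times\{s\})=0\}.
\]
The complement of $D(m)$ in $\R$ is countable.

\begin{lem}[\textsc{Test Functions}]\label{lem:test}
Radon measures $m_\lambda$ converge vaguely to $m$ if and only if $m_\lambda(\varphi,s)\to m(\varphi,s)$ for all $\varphi$ and all $s\in D(m)$. In particular, a Radon measure that agrees with $m$ on all these pairs $(\varphi,s)$ is equal to $m$.
\end{lem}

\begin{proof}
For $s\in D(m)$, the function $\varphi(\theta)1_{\{\delta\le s\}}$ is bounded, compactly supported and continuous $m$-a.e. This gives the forward implication. Conversely, let $h\in C_c(Z)$ vanish outside $Z_s$, where $s\in D(m)$, and let $\epsilon>0$. By uniform continuity, there are $s_1<\dots<s_k=s$ in $D(m)$ such that $h$ is within $\epsilon1_{Z_s}$ of
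\[
h(\theta,s_1)1_{\{\delta\le s_1\}}+\sum_{j=2}^k h(\theta,s_j)\big(1_{\{\delta\le s_j\}}-1_{\{\delta\le s_{j-1}\}}\big).
\]
The integrals of this function converge by assumption, so $\limsup|m_\lambda(h)-m(h)|\le2\epsilon\, m(Z_s)$. For the last assertion, take a constant family $m_\lambda$.
\end{proof}

\section{Proof of the Convergence Theorem}\label{sec:proof}

\subsection{Full Convergence of the Nuclei}

Define the nondecreasing functions $F_\varphi(r)\coloneqq\int_{B_r}\varphi\,d\mu$, so that $F_1=F$. The process $\Pi_\lambda$ is Poisson, and its intensity measure $\mu_\lambda$ satisfies
\begin{equation}\label{eq:intensity}
\mu_\lambda(\varphi,s)=\lambda F_\varphi(t(\lambda)+s).
\end{equation}
Conditions \ref{i} and \ref{ii} together imply
\begin{equation}\label{eq:joint}
\frac{F_\varphi(r+s)}{F(r)}=\frac{F(r+s)}{F(r)}\cdot\frac{F_\varphi(r+s)}{F(r+s)}\xrightarrow[r\to\infty]{}e^{bs}\nu_0(\varphi)=(\nu_0\otimes\beta)(\varphi,s)
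\end{equation}
for all $\varphi$ and $s$. By Lemma~\ref{lem:poisson}, the equivalence in Theorem~\ref{thm:main} reduces to the next statement.

\begin{prop}[\textsc{Convergence of Intensities}]\label{prop:intensity}
There is a shift for which $\mu_\lambda$ converges vaguely to a nonzero Radon measure $\nu$ concentrated on $\partial E\times\R$ if and only if \ref{i} and \ref{ii} hold. Every such limit has the form $\nu=c\,\nu_0\otimes\beta$ with $c>0$.
\end{prop}

\begin{proof}
\emph{Sufficiency.} Take $t=t(\lambda)\coloneqq\inf\{r:\lambda F(r)\ge1\}$, which tends to infinity as $\lambda\downarrow0$. For $\epsilon>0$ we have $\lambda F(t-\epsilon)<1\le\lambda F(t)$, so
\[
1\le\lambda F(t)\le F(t)/F(t-\epsilon)\longrightarrow e^{b\epsilon}.
\]
Hence $\lambda F(t)\to1$. Now \eqref{eq:intensity}, \eqref{eq:joint} and Lemma~\ref{lem:test} give $\mu_\lambda\to\nu_0\otimes\beta$.

\smallskip
\emph{Necessity.} Suppose that $\mu_\lambda\to\nu$ as in the statement, and let $D\coloneqq D(\nu)$. Adding a constant to the shift translates all delays, and a translate of $\beta$ is a multiple of $\beta$. We may therefore assume that $0\in D$ and $c\coloneqq\nu(Z_0)>0$. Put $t_n\coloneqq t(1/n)$. By \eqref{eq:intensity} and Lemma~\ref{lem:test},
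\[
F_\varphi(t_n+s)/n\longrightarrow\nu(\varphi,s)\qquad(s\in D).
\]
In particular $F(t_n)/n\to c$, so $t_n\to\infty$. Given a large $r$, let $n$ be the largest index with $t_n\le r$. Then $t_n\le r<t_{n+1}$, and $n\to\infty$ as $r\to\infty$. By monotonicity,
\begin{equation}\label{eq:sandwich}
\frac{F_\varphi(t_n+s)}{F(t_{n+1})}\le\frac{F_\varphi(r+s)}{F(r)}\le\frac{F_\varphi(t_{n+1}+s)}{F(t_n)}.
\end{equation}
Since $(n+1)/n\to1$, the two bounds have the same limit, and we obtain
\begin{equation}\label{eq:limit}
\lim_{r\to\infty}\frac{F_\varphi(r+s)}{F(r)}=\frac{\nu(\varphi,s)}{c}\qquad(s\in D).
\end{equation}

For $s=0$, this is \ref{ii}, with $\nu_0$ the first marginal of $c^{-1}\nu|_{Z_0}$.

For $\varphi=1$, it shows that $\ell(s)\coloneqq\lim_r F(r+s)/F(r)$ exists and is finite for $s\in D$. Whenever this is true at $s$ and at $s'$, it is true at $s+s'$, with $\ell(s+s')=\ell(s)\ell(s')$. As $D$ has countable complement, $D+D=\R$. So $\ell$ is defined on all of $\R$, and it is multiplicative and monotone with $\ell(0)=1$. Hence $\ell(s)=e^{bs}$ for some $b$. Moreover $\ell(s)=\nu(Z_s)/c\to0$ as $s\to-\infty$ in $D$, because $\nu$ gives no mass to the delay $-\infty$. Thus $b>0$, which is \ref{i}.

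Finally, comparing \eqref{eq:limit} with \eqref{eq:joint} gives $\nu=c\,\nu_0\otimes\beta$, by Lemma~\ref{lem:test}.
\end{proof}

This also proves \ref{a}. Indeed, $\beta$ is atomless, has infinite mass, and is finite on each $(-\infty,s]$. A Poisson point process with intensity measure $\nu_0\otimes c\beta$ is therefore an increasing sequence of delays, Poisson with intensity measure $c\beta$, carrying independent marks of law $\nu_0$.

\subsection{Nondegeneracy Is Automatic}

\begin{proof}[Proof of \ref{b}]
The numbers $\Gamma_j\coloneqq ce^{b\Delta_j}$ are the arrival times of a unit-rate Poisson process on $(0,\infty)$; put $\Gamma_0\coloneqq0$. Fix $i$, and condition on all the $\Theta_j$ and on all the $\Delta_j$ with $j\ne i$. Then $\Gamma_i$ is uniform on $(\Gamma_{i-1},\Gamma_{i+1})$, so the conditional law of $\Delta_i$ has no atoms. For a nonempty open set $U\subseteq E$,
\[
\inf_U u_i=\Delta_i+\inf_U\Big(d_{\Theta_i}-\min_{j\ne i}f_j\Big),
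\]
and the last term is determined by the conditioning. Hence, almost surely, $\inf_Uu_i\ne0$ for all $i$ and all $U$ in a fixed countable base of $E$.

On this event, let $y\in C_i$ and let $U$ be a basic open set containing $y$. Then $\inf_Uu_i\le u_i(y)\le0$, so $\inf_Uu_i<0$, and $U$ meets $C_i^\circ$. Thus $C_i\subseteq\overline{C_i^\circ}$. The reverse inclusion holds because $C_i$ is closed.
\end{proof}

\subsection{Convergence of the Diagrams}

\begin{lem}[\textsc{Continuity of the Voronoi Map}]\label{lem:cont}
Let $\xi^n\to\xi$ be a vaguely convergent sequence of configurations, where $\xi$ is nondegenerate and has distinct delays. Then $\Vor(\xi^n)\to\Vor(\xi)$, jointly with the nuclei, in both the ordered and the unordered sense.
\end{lem}

\begin{proof}
A superscript $n$ indicates an object attached to $\xi^n$.

\emph{Nuclei.} Fix $i$, and take $s<\delta_i<s'$ such that $[s,s']$ contains no other delay of $\xi$. By Lemma~\ref{lem:test}, the integers $\xi^n(Z_s)$ and $\xi^n(Z_{s'})$ are eventually equal to $i-1$ and $i$. From then on $\delta_i^n\in(s,s']$, and
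\[
\varphi(\theta_i^n)=\xi^n(\varphi,s')-\xi^n(\varphi,s)\longrightarrow\varphi(\theta_i)\qquad\text{for every }\varphi .
\]
Since $s$ and $s'$ can be arbitrarily close to $\delta_i$, we get $z_i^n\to z_i$. Hence $f_i^n\to f_i$ uniformly on balls.

\emph{Ordered cells.} Given $R>0$, choose $N$ with $\delta_N>\delta_2+2R$. Then $f_j>\max(f_1,f_2)$ on $B_R$ for all $j\ge N$, and the same holds for $\xi^n$ when $n$ is large. So the cells of index at least $N$ miss $B_R$. Also, on $B_R$, only the indices $j<N$ matter in the minima defining $u_i$ and $u_i^n$. It follows that $u_i^n\to u_i$ uniformly on balls.

If a compact set misses $C_i$, then $u_i$ is bounded below on it by a positive constant, so it eventually misses $C_i^n$. If an open set meets $C_i$, then by nondegeneracy it contains a point where $u_i<0$, so it eventually meets $C_i^n$. Thus $C_i^n\to C_i$.

\emph{Unordered cells.} Let $h$ be continuous with compact support on $\mathcal F$, or on $Z\times\mathcal F$. Extended by zero at $\emptyset$, it remains continuous. By compactness of the support, there is $R$ such that $h$ vanishes at every closed set missing $B_R$. For $\xi$, and for $\xi^n$ with $n$ large, the sum of $h$ over the cells therefore involves only the indices $i<N$. Each of these finitely many terms converges.
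\end{proof}

\begin{proof}[Proof of \ref{c}]
Let $\lambda_n\downarrow0$. By Skorokhod's representation theorem, we may couple the processes so that $\Pi_{\lambda_n}\to\Phi$ almost surely. By \ref{a} and \ref{b}, Lemma~\ref{lem:cont} applies almost surely. This proves \ref{c} and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{A Consequence and a Question}\label{sec:final}

\begin{remark}[\textsc{Applications}]
Wherever \ref{i} and \ref{ii} have been verified, convergence towards a unique IPVT now follows with no further geometric input. For example, the CAT(0) argument is no longer needed in the treatment of symmetric spaces in \cite[Proposition 1.1]{DK}. Likewise, no separate check of nondegeneracy is needed for those $L^1$ and $L^\infty$ products in \cite[Section 5.4]{DK} that satisfy \ref{i} and \ref{ii}.
\end{remark}

\begin{question}[\textsc{Diagrams Without Nuclei}]
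The diagrams can converge while the shifted nuclei do not. In Euclidean space, for instance, \ref{i} fails and the diagrams converge to the one-cell tessellation. Is there a criterion, in terms of the functions $F_\varphi$, for convergence of the diagrams alone?
\end{question}

\end{document}
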